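\documentclass[aps,prb,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Electron transport in a Weyl semimetal with weak scalar, vector, and internode disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of a weakly disordered Weyl semimetal depends on the electron concentration as $\sigma=\sigma_0+A|n|^{1/3}+B'(|n|^{2/3}/\sigma_0)\ln|n|$. Both non-analytic terms are due to interference, and so far they have been calculated only for a scalar potential acting within one node. We find them in closed form for general isotropic Gaussian white noise in a pair of nodes, including a random vector potential and internode scattering. The infrared logarithm reduces to an integral over the shapes of a triangle of impurities, and the ultraviolet logarithm to traces of $4\times4$ matrices. The cusp at $n=0$ changes sign when the ratio of vector to scalar disorder reaches $(7+2\sqrt{15})/11$, and it disappears for purely internode scattering. For a scalar potential we confirm the energy dependence found by Ismagambetov and Ostrovsky, but show that it implies $B'=0.745$ instead of the reported $0.115$. We also correct the logarithmic term in the density of states.
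\end{abstract}

\maketitle

\section{Introduction}

Electrons near a band touching point of a Weyl semimetal behave as massless particles of definite chirality \cite{Armitage}. Their density of states vanishes quadratically at the node, so short-range disorder becomes weaker as the Fermi energy $E$ decreases \cite{Review}. Rare fluctuations leave an exponentially small density of states at the node \cite{Rare,Wilson}, but outside a very narrow energy window perturbation theory applies. In the lowest order it gives a conductivity $\sigma_0$ that is independent of $E$ \cite{Hosur,Biswas,Ominato,Klier}. The dependence on doping is therefore decided by corrections to this result.

Ismagambetov and Ostrovsky \cite{IO} showed that the leading corrections come from diagrams with crossed impurity lines. For one node with a white-noise scalar potential of variance $2\pi^2\alpha$ they obtained, in units $e^2/h$,
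\begin{multline}\label{IO}
 \sigma=\frac{1}{2\pi^2\alpha}-\frac{8|E|}{35}
 +\Bigl(\frac{5}{12}-\frac{3\pi^2}{64}\Bigr)\alpha E^2\ln|\alpha E|\\
 +\frac{59}{20}\,\alpha E^2\ln|E/\Delta|+O(\alpha E^2),
\end{multline}
where $\Delta$ is an ultraviolet cutoff. An analogous expansion for a parabolic band was derived in Refs.~\cite{KB,WPBK}.

The model behind Eq.~(\ref{IO}) has two restrictions. First, it contains no random vector potential, although symmetry generically allows one \cite{Sbierski}. Reference \cite{IO} left this case open, expecting many more diagrams but qualitatively the same result. Second, it neglects scattering between the nodes, which short-range defects inevitably produce. Interference with internode scattering has been studied in the diffusion approximation \cite{LuShen}, which does not capture the terms of Eq.~(\ref{IO}).

In this work we remove both restrictions and find all the terms of Eq.~(\ref{IO}) for a model with six independent couplings. We take from Ref.~\cite{IO} the regularization scheme and the idea of generating the diagrams from vacuum diagrams with one common momentum. We do not, however, evaluate the conductivity diagrams one at a time. The infrared logarithm is found in real space, following the treatment of ballistic weak localization in two dimensions by Dmitriev, Kachorovskii, and Gornyi \cite{DKG}. The ultraviolet logarithm is found from local counterterms. The calculation is short enough to be given in full.

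Section \ref{sec:model} defines the single-node model, and Sec.~\ref{sec:scba} treats it in the self-consistent Born approximation. Interference corrections are derived in Sec.~\ref{sec:int} and extended to two nodes in Sec.~\ref{sec:two}. We discuss the results in Sec.~\ref{sec:sum}. The Appendix collects the polarization operators.

\section{Statement of the problem}\label{sec:model}

We begin with one node and set the velocity to unity:
\begin{equation}
 H=\bs\cdot\mathbf p+V(\mathbf r)+\bs\cdot\mathbf A(\mathbf r).
\end{equation}
The fields are independent and Gaussian, with zero mean and
\begin{equation}
\begin{aligned}
 \langle V(\mathbf r)V(0)\rangle&=u_0\,\delta(\mathbf r),\\
 \langle A_i(\mathbf r)A_j(0)\rangle&=u_1\,\delta_{ij}\delta(\mathbf r).
\end{aligned}
\end{equation}
Equation (\ref{IO}) corresponds to $u_0=2\pi^2\alpha$ and $u_1=0$. We write $u$ for the typical coupling and expand in $uE\ll1$. The conductivity and the density of states are even in $E$, so we take $E>0$.

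We use dimensional regularization, in which power divergences are absorbed into the parameters of the model. The terms of the Kubo formula with two retarded or two advanced functions then vanish by gauge invariance \cite{IO}, and
\begin{equation}
 \sigma=\Tr\langle\sigma^xG^R\sigma^xG^A\rangle .
\end{equation}
One-loop integrals have no poles at $d=3$. Terms of order $d-3$ therefore cannot affect the leading logarithms, and we may use the three-dimensional Pauli algebra.

We expand $2\times2$ matrices in the basis $\sigma^\mu=(1,\bs)$. A pair $g=(g_0,g_1)$ will denote the matrix $\operatorname{diag}(g_0,g_1,g_1,g_1)$ in this basis. An impurity line can enter a diagram as a ladder rung ($L$), as a Cooper-channel rung ($K$), or as a direct link between two spin traces ($D$):
\begin{equation}\label{vert}
\begin{gathered}
 L=(u_0+3u_1,\;u_0-u_1),\qquad D=(2u_0,\;2u_1),\\
 K=(u_0-3u_1,\;u_0+u_1).
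\end{gathered}
\end{equation}
These follow from $\sigma^i\sigma^i=3$ and $\sigma^i\sigma^j\sigma^i=-\sigma^j$. We also define $\eta=(-1,1)$ and the projector $P(\n)=(1+\bs\cdot\n)/2$. For two directions on the Fermi surface we write $c=\n\cdot\n'$. From now on, angular brackets denote an average over directions.

\section{Self-consistent Born approximation}\label{sec:scba}

The averaged Green function is $G^R=(\zeta-\bs\cdot\mathbf p)^{-1}$ with $\zeta=\varepsilon+i\gamma$. The self-consistency equation reads $\zeta=E+iL_0\zeta^2/4\pi$, so that
\begin{equation}
 \gamma=\frac{L_0(\varepsilon^2-\gamma^2)}{4\pi}\approx\frac{L_0E^2}{4\pi}.
\end{equation}
One section of the ladder gives $\int_{\mathbf p}G^R\sigma^xG^A=Y\sigma^x$, where $\int_{\mathbf p}=\int d^3p/(2\pi)^3$ and
\begin{equation}
 Y=\frac{\varepsilon^2+3\gamma^2}{12\pi\gamma}
  =\frac{\varepsilon^2+3\gamma^2}{3L_0(\varepsilon^2-\gamma^2)}.
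\end{equation}
The ladder sum is $2Y/(1-L_1Y)$. It equals
\begin{equation}\label{s0}
 \sigma_0=\frac{2}{3L_0-L_1}=\frac{1}{u_0+5u_1}
\end{equation}
up to an analytic correction of relative order $(uE)^2$. Non-crossing diagrams thus produce neither a cusp nor a logarithm.

Equation (\ref{s0}) is the Boltzmann result for the squared matrix element $w=(L_0+L_1c)/2$:
\begin{equation}\label{Boltz}
 \sigma_0=\frac{E^2\tau_{\rm tr}}{3\pi}=\frac{1}{3\langle(1-c)w\rangle}.
\end{equation}
Near the Fermi surface, the dressed current vertex together with its two Green functions is
\begin{equation}\label{J}
 J=\frac{G^R\sigma^xG^A}{1-L_1Y}\approx i\tau_{\rm tr}\,n_x\,(G^R-G^A).
\end{equation}

\section{Interference corrections}\label{sec:int}

Crossed diagrams are generated by the sum $\Phi$ of skeleton vacuum diagrams with one fermion loop \cite{Baym}. Removing one Green function from $\Phi$ gives the self energy, and removing two gives the irreducible vertex. We label a diagram by the order in which the loop visits the impurities. Up to the third order the crossed skeletons are $1212$, $123123$, and $123132$, with symmetry factors $1/4$, $1/6$, and $1/2$.

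In each of them the Green functions combine into pairs that carry the same momentum $\q$. We describe a pair by the $4\times4$ polarization operator
\begin{equation}\label{Pi}
\begin{aligned}
 \Pi(\q)&=\int_{\mathbf k}T\bigl(G(\mathbf k),G(\mathbf k-\q)\bigr),\\
 T_{\mu\nu}(a,b)&=\tfrac12\tr(\sigma^\mu a\,\sigma^\nu b).
\end{aligned}
\end{equation}
Antiparallel lines have this form directly. For parallel lines we transpose one of them using $\sigma^yG^T(\mathbf k)\sigma^y=G(-\mathbf k)$. This turns each impurity line into $K$. Closing the loop exchanges the two spins and gives a factor $\eta$. Hence
\begin{align}
 \Phi_2&=\frac14\int_\q\Tr\eta(K\Pi)^2=\frac14\int_\q\Tr D\Pi L\Pi,\label{Phi2}\\
 \Phi_3&=\int_\q\Bigl\{\frac16\Tr\eta(K\Pi)^3+\frac12\Tr D\Pi L\Pi L\Pi\Bigr\}.\label{Phi3}
\end{align}
We call the terms with $K$ particle-particle (pp) and those with $L$ particle-hole (ph). The two forms of $\Phi_2$ are two ways of pairing the lines of one diagram.

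As shown in the Appendix, $\Pi$ is a scalar one-loop integral times a matrix $e(q)$, plus tadpole terms. The matrix is diagonal in the basis $(0,z,+,-)$ of spin projections on $\q$:
\begin{equation}\label{e}
 e_0=2E^2-q^2/2,\quad e_z=0,\quad e_\pm=(E\pm q/2)^2 .
\end{equation}

\subsection{Density of states}

Ultraviolet logarithms first appear at two loops, when a polarization operator is placed inside another loop. At large $q$ this operator equals $e(q)/8q$ plus a series of rational functions of the vector $\q$. The rational terms give no logarithm, because a rational term of degree $-3$ is odd in $\q$. We therefore replace the inner operator by $e/8q$, expand the rest at large $q$, and keep the term $dq/q$. Below, $[\![f]\!]$ is the coefficient of $q^0$ in the expansion of $f$ at $E=1$, and
\begin{equation}
 \ell=\frac{\ln(\Delta/E)}{16\pi^2}.
\end{equation}

To \emph{cut} a line will mean to replace it by $P(\n)$ at the momentum $E\n$. If we cut either line of $\Pi$ and average over $\n$ with a weight $\varphi(\n)$, we obtain a matrix $-M[\varphi]/q$, given in the Appendix.

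The logarithmic part of the self energy is a homogeneous cubic polynomial in $E$ and $\bs\cdot\mathbf p$. Let $s(E,p)$ be its eigenvalue in the conduction band. Cutting one line of $\Phi_2$ and using Eq.~(\ref{br0}), we find
\begin{gather}
 s(E,E)=-\frac{\ell E^3}{2}[\![\,q\Tr\eta KM[1]Ke\,]\!]=-\frac{32}{15}\kappa\ell E^3,\label{s}\\
 \kappa=\tfrac12(3K_1^2-K_0^2)=u_0^2+6u_0u_1-3u_1^2 .
\end{gather}
The ph form of $\Phi_2$ gives $\kappa=(D_0L_0+3D_1L_1)/2$, which is the same polynomial.

The Fermi momentum becomes $E-s(E,E)$. Differentiating the enclosed volume in energy yields
\begin{equation}\label{DOS}
 \rho(E)=\frac{E^2}{2\pi^2}+\frac{\kappa E^4}{3\pi^4}\ln|\Delta/E|+O(u^2E^4).
\end{equation}
For a scalar potential the correction is $\frac43\alpha^2E^4\ln|\Delta/E|$, whereas Ref.~\cite{IO} reports the coefficient $2$. The divergent integral found there is $-\frac{4i\pi}{15}\alpha^2E^{d+2}\int_E^\infty dq\,q^{2d-7}$, and cutting it off at $q=\Delta$ also gives $4/3$. The value $2$ results from expanding the prefactor $E^{d+2}$ against the pole as well. This prefactor multiplies the counterterm too, so it must not be expanded.

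\subsection{Conductivity}

To first order in $\Phi$, the correction to $\sigma$ is obtained by inserting two dressed current vertices in all possible ways. Let $\delta w(\n,\n')$ be the result of cutting two lines of $\Phi$, with one remaining arc retarded and the other advanced.

In the leading order in $\gamma/E$ we can replace $J$ by $2\pi\tau_{\rm tr}n_xP(\n)\delta(E-p)$. Insertions into different lines then give $3\sigma_0^2\langle c\,\delta w\rangle$. Insertions into the same line describe a change of $\gamma$, which the Ward identity \cite{VW} fixes as $E^2\langle\delta w\rangle/2\pi$. They give $-3\sigma_0^2\langle\delta w\rangle$. The total is
\begin{equation}\label{master}
 \delta\sigma=-3\sigma_0^2\langle(1-c)\,\delta w\rangle .
\end{equation}
The real part of the crossed self energy, and its feedback on the Born self energy, are smaller by another factor $uE$. Terms quadratic in $\Phi$ start at the relative order $(uE)^2$. They carry no logarithm at this order, since the angular averages of $\delta w$ converge.

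\subsubsection{Two crossed impurity lines: the cusp}

Cutting two adjacent lines of $\Phi_2$ leaves either $\Pi^{RR}$ or $\Pi^{AA}$ at $q=E|\n-\n'|\le2E$. In this range the two are imaginary and opposite, so they cancel.

Cutting two opposite lines leaves $\Pi^{RA}$ at $Q=E|\n+\n'|\equiv2Ex$. Its tadpole terms are imaginary and drop out of the real quantity $\delta w$. The rest is $e(Q)/8Q$. The cut pair, averaged over rotations about $\mathbf Q$, is $e(Q)/4E^2$. Therefore
\begin{multline}\label{dw}
 \delta w=\frac{\Tr\eta(Ke)^2}{32QE^2}\\
 =\frac{E}{32x}\bigl\{K_1^2(1+6x^2+x^4)-2K_0^2(1-x^2)^2\bigr\}.
\end{multline}
Since $\langle(1-c)\ldots\rangle=\int_0^1dx\,4x(1-x^2)\ldots$, Eq.~(\ref{master}) gives $\delta\sigma=-3\sigma_0^2\cA E$ with
\begin{equation}\label{A}
 \cA=\frac{4K_1^2}{21}-\frac{4K_0^2}{35}
 =\frac{8}{105}\bigl(u_0^2+14u_0u_1-11u_1^2\bigr).
\end{equation}

\subsubsection{Three crossed impurity lines: the infrared logarithm}

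This logarithm comes from impurities separated by distances $1/E\ll r\ll1/\gamma$. There
\begin{equation}\label{Gr}
 G^{R/A}(\mathbf r)=-\frac{E}{2\pi r}\,e^{\pm iEr-\gamma r}P(\pm\hat{\mathbf r}).
\end{equation}
Each line thus has a definite momentum direction $\n$, along the line if it is retarded and against it if it is advanced. Equation (\ref{J}) holds for these waves at any $\gamma r$, up to corrections in $1/Er$ and $\gamma/E$.

A skeleton with $N$ impurities has $2N$ lines and contributes
\begin{equation}
 \tau_{\rm tr}^2(uE^2)^N\!\int dr\,r^{N-4}e^{-O(\gamma r)}
 \sim\gamma\!\int\frac{dr}{r}(\gamma r)^{N-3}e^{-O(\gamma r)}.
\end{equation}
For $N\ge4$ this is of order $\gamma\sim uE^2$, with no logarithm. A term $\gamma\ln(E/\gamma)$ can come only from $N=3$, or from expanding the exponential at $N=2$. It also requires the phases in Eq.~(\ref{Gr}) to cancel. Oscillating terms, including those of nearly collinear impurities, lose a power of $1/Er$ when integrated over the positions.

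If both current vertices sit on the same line, all the other lines are of one type and the phases cannot cancel. Otherwise we split each $J$ according to Eq.~(\ref{J}). The loop then consists of a retarded arc and an advanced arc, and cancellation requires $N$ lines in each. The arcs meet at two junctions. At each junction the current vertex may belong to either of the two adjacent lines, and the sum of these two options is
\begin{equation}\label{junction}
 i\tau_{\rm tr}\,(\n^R-\n^A)_x .
\end{equation}

In the diagram $1212$ the retarded arc is $1\to2\to1$. In the diagram $123132$ each side of the triangle must carry one line of each type, so the arcs are $1\to2\to3\to1$ and $1\to3\to2\to1$. In both diagrams the two lines at a junction run in opposite directions along the same side. Then $\n^R=\n^A$ and the factor (\ref{junction}) vanishes. The same cancellations occur in two dimensions \cite{DKG}.

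Only the diagram $123123$ remains. Its six choices of the retarded arc cancel the symmetry factor. Let $\m_1,\m_2,\m_3$ point along $1\to2$, $2\to3$, $3\to1$, and let $\theta_{1,2,3}$ be the interior angles. Both junctions are at the impurity $1$, and each has $\n^R-\n^A=\m_1+\m_3$. Averaged over orientations, they give $-\frac23\tau_{\rm tr}^2(1-\cos\theta_1)$.

Each side contributes $T_{\mu\nu}(P(\m),P(\m))=m^\mu m^\nu/2$ with $m^\mu=(1,\m)$. The spin trace is therefore $-\Theta/8$, where
\begin{equation}
 \Theta=(K_0+K_1\cos\theta_1)\prod_{i=2,3}(K_0-K_1\cos\theta_i).
\end{equation}
We write the sides as $R\sin\theta_i$. The Jacobian from their logarithms to $(\ln R,\theta_1,\theta_2)$ is $\sum_{i<j}\cot\theta_i\cot\theta_j=1$, and so
\begin{equation}
 \frac{d^3r_{12}\,d^3r_{13}}{(r_{12}r_{23}r_{31})^2}
 =8\pi^2\frac{dr_{12}\,dr_{23}\,dr_{31}}{r_{12}r_{23}r_{31}}
 =8\pi^2\frac{dR}{R}\,d\theta_1d\theta_2 .
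\end{equation}
The measure is flat in the angles, so degenerate triangles produce no further singularity. Including the factor $(E/2\pi)^6$ and using Eq.~(\ref{Boltz}), we get
\begin{gather}
 \delta\sigma_{\rm IR}=\frac{3\sigma_0^2E^2}{32\pi^2}\,\cJ\ln\frac E\gamma,\label{IR}\\
 \cJ=\int_{\theta_1+\theta_2<\pi}d\theta_1d\theta_2\,(1-\cos\theta_1)\,\Theta .
\end{gather}

The integrals $I_{jkl}$ of $\cos^j\theta_1\cos^k\theta_2\cos^l\theta_3$ are convolutions at the total angle $\pi$. The Laplace transform gives
\begin{equation}\label{Ijkl}
\begin{gathered}
 I_{000}=\frac{\pi^2}{2},\quad I_{100}=2,\quad I_{110}=0,\quad I_{111}=-\frac{\pi^2}{8},\\
 I_{200}=\frac{\pi^2}{4},\quad I_{210}=\frac23,\quad I_{211}=-\frac49 .
\end{gathered}
\end{equation}
With these values,
\begin{multline}
 \cJ=\Bigl(\frac{\pi^2}{2}-2\Bigr)K_0^3-\Bigl(\frac{\pi^2}{4}+2\Bigr)K_0^2K_1\\
 +\Bigl(\frac{\pi^2}{8}+\frac43\Bigr)K_0K_1^2-\Bigl(\frac{\pi^2}{8}-\frac49\Bigr)K_1^3 ,
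\end{multline}
or, in terms of the original couplings,
\begin{multline}\label{Jres}
 \cJ=\frac{\pi^2}{4}\bigl(u_0^3-15u_0^2u_1+47u_0u_1^2-65u_1^3\bigr)\\
 -\frac49\bigl(5u_0^3-63u_0^2u_1+147u_0u_1^2-73u_1^3\bigr).
\end{multline}

There are two independent checks. At $u_1=0$, Eq.~(\ref{IR}) is the third term of Eq.~(\ref{IO}). (The individual terms listed in Ref.~\cite{IO} add up to this value once their $\delta\sigma_{3b}$ is halved.) For a spinless parabolic band the angular integral is $I_{000}-I_{100}=(\pi^2-4)/2$. The same steps then give $\delta\sigma/\sigma_0=\frac18(\pi^2-4)(k_Fl)^{-2}\ln(1/k_Fl)$, where $l$ is the mean free path, in agreement with Refs.~\cite{KB,WPBK}. This second model includes backscattering, which is absent for scalar disorder in a Weyl node but present for vector disorder.

\subsubsection{The ultraviolet logarithm}

The logarithmic part of a two-loop subdiagram is a polynomial, and it is the same for retarded and advanced lines. It therefore acts as a small local correction to the model. Two such corrections change $\sigma$ by a relative amount $(uE)^2\ell$: the self energy $s\sim u^2E^3\ell$ and the four-leg vertex $\delta w\sim u^3E^2\ell$.

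Subdiagrams that contain current vertices follow from these by gauge invariance. One of them is the velocity correction $\partial_ps$, which we keep. The others lack a factor $\tau_{\rm tr}$ and are of higher order in $uE$, as are the subdiagrams with more legs.

With the self energy included, the current acquires a factor $1+\partial_ps$ and the density of states on the Fermi surface acquires the inverse factor. The Boltzmann conductivity becomes
\begin{equation}\label{BoltzUV}
 \sigma=\frac{(1+\partial_ps)^2}{3\langle(1-c)(w+\delta w)\rangle}.
\end{equation}
There are two kinds of contributions to $\delta w$.

\emph{Reducible vertices.} These consist of the crossed two-line vertex and one ladder rung. The rung inserts the constant matrix $(L_0+L_1\bs\cdot\n)/2$ into the crossed self energy. This amounts to the shifts $E\to E-L_0/2$ and $\mathbf p\to\mathbf p+L_1\n/2$. The rung can be attached on either side, so
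\begin{equation}
 \delta w_{\rm red}=-L_0\,\partial_Es+L_1c\,\partial_ps .
\end{equation}
We combine this with the numerator of Eq.~(\ref{BoltzUV}). The terms with $L_1$ cancel, and
\begin{multline}\label{red}
 \langle(1-c)(\delta w_{\rm red}-2w\,\partial_ps)\rangle
 =-L_0(\partial_E+\partial_p)s\\
 =-\frac{3L_0}{E}\,s(E,E)=\frac{32}{5}L_0\kappa\,\ell E^2 .
\end{multline}
Only the on-shell value (\ref{s}) is needed.

\emph{Irreducible vertices.} These come from cutting two lines of $\Phi_3$. If both cuts are in the same polarization operator, we are left with a product of one-loop integrals, which has no logarithm. Otherwise two operators become $-M/q$ and the third becomes $e/8q$. Since $1-c=1-\sum_in_in_i'$, the result is expressed through the cubic form
\begin{equation}\label{F}
 F(g)=[\![\Tr(gM[1])^2ge]\!]-\sum_i[\![\Tr(gM[n_i])^2ge]\!].
\end{equation}
The matrices $M[n_i]$ differ between the two channels. Equations (\ref{br1})--(\ref{br3}) give
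\begin{align}
 45F_{pp}&=-58g_0^3+344g_1^3,\label{Fpp}\\
 45F_{ph}&=-40g_0^3+8g_0^2g_1-64g_0g_1^2+430g_1^3 .\label{Fph}
\end{align}

There are six ways to assign the two cuts to the three operators. In the pp term of Eq.~(\ref{Phi3}) they cancel the factor $1/6$ and give $F_{pp}(\eta K)$. In the ph term they give the sum over the three positions of $D$, which is the directional derivative $D\cdot\partial F_{ph}(L)$. Adding Eq.~(\ref{red}), we obtain
\begin{gather}
 \delta\sigma_{\rm UV}=-3\sigma_0^2\,\cX\,\ell E^2,\\
 \cX=F_{pp}(\eta K)+D\cdot\partial F_{ph}(L)+\frac{32}{5}L_0\kappa .\label{X}
\end{gather}
The three terms of $45\cX$ have the following coefficients:
\begin{equation*}
\begin{array}{l|rrrr}
 &u_0^3&u_0^2u_1&u_0u_1^2&u_1^3\\\hline
 \text{pp}&402&510&2598&-1222\\
 \text{ph}&-336&1220&-7960&3492\\
 \text{self energy}&288&2592&4320&-2592
\end{array}
\end{equation*}
Their sum is
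\begin{equation}\label{Xres}
 \cX=\frac{2}{45}\bigl(177u_0^3+2161u_0^2u_1-521u_0u_1^2-161u_1^3\bigr).
\end{equation}

At $u_1=0$ we can compare partial sums with the diagram-by-diagram calculation of Ref.~\cite{IO}. In units $\alpha E^2\ln|E/\Delta|$, and with the labels used there,
\begin{equation*}
\begin{array}{l|r|l}
 \text{this work}&\text{value}&\text{equal sum in Ref.~\cite{IO}}\\\hline
 \text{pp, weight }1&47/12&3k\\
 \text{pp, weight }c&-17/30&3d+3f\\
 \text{ph, weight }1&-2&3j+3l\\
 \text{ph, weight }c&-4/5&3a+3c+3e+3h\\
 \text{Eq.~(\ref{red})}&12/5&2a+2b+2c+3m
\end{array}
\end{equation*}
All five entries agree, and they add up to $59/20$.

\subsubsection{Dependence on concentration}

Collecting the three corrections, we arrive at
\begin{multline}\label{main}
 \sigma=\sigma_0-3\sigma_0^2\cA|E|\\
 +\frac{3\sigma_0^2E^2}{32\pi^2}\Bigl(\cJ\ln\Bigl|\frac E\gamma\Bigr|-2\cX\ln\Bigl|\frac\Delta E\Bigr|\Bigr)+O(uE^2),
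\end{multline}
with $\sigma_0$, $\cA$, $\cJ$, and $\cX$ given by Eqs.~(\ref{s0}), (\ref{A}), (\ref{Jres}), and (\ref{Xres}).

To this accuracy $|E|=(6\pi^2|n|)^{1/3}$, and $|E/\gamma|\sim\sigma_0/|E|$ under the logarithm. Hence
\begin{equation}\label{sn}
 \sigma=\sigma_0+A|n|^{1/3}+\frac{|n|^{2/3}}{\sigma_0}
 \Bigl(B\ln\frac{|n|}{\sigma_0^3}+C\ln\frac{|n|}{\Delta^3}\Bigr),
\end{equation}
where
\begin{equation}\label{ABC}
\begin{gathered}
 A=-3(6\pi^2)^{1/3}\sigma_0^2\cA,\\
 B=-\frac{3\sigma_0^3\cJ}{16(6\pi^2)^{1/3}},\qquad
 C=\frac{3\sigma_0^3\cX}{8(6\pi^2)^{1/3}}.
\end{gathered}
\end{equation}
These numbers depend only on ratios of the couplings. For a scalar potential the coefficient of $\ln|n|$ is
\begin{equation}\label{BC}
 B'=B+C=\frac{1}{(6\pi^2)^{1/3}}\Bigl(\frac{101}{30}-\frac{3\pi^2}{64}\Bigr)\approx0.745 .
\end{equation}
Reference \cite{IO} gives $0.115$. The discrepancy lies only in the change of variables. Indeed, substituting $\alpha=1/2\pi^2\sigma_0$ and $E^3=6\pi^2n$ turns $\alpha E^2\ln E$ into $(6\pi^2)^{-1/3}(n^{2/3}/\sigma_0)\ln n$, so Eq.~(\ref{IO}) itself implies Eq.~(\ref{BC}).

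\section{Internode scattering}\label{sec:two}

We now take two nodes $\chi=\pm$ with the Hamiltonians $\chi\bs\cdot\mathbf p$, at a generic separation in momentum space. We assume that the disorder is on average isotropic, translation invariant, and symmetric under the inversion that exchanges the nodes. An impurity line then has the spin structure $g_0\,1\otimes1+g_1\sigma^i\otimes\sigma^i$ and is of one of three kinds:
\begin{itemize}
\item $g=u$: both ends scatter within the same node;
\item $g=\bar u$: one end scatters within each node;
\item $g=v$: the ends scatter $+\to-$ and $-\to+$.
\end{itemize}
We write $L[g]$, $K[g]$, and $D[g]$ for the matrices (\ref{vert}) built from these couplings. All quantities below are given per node.

Section \ref{sec:scba} and Eq.~(\ref{red}) hold with $L$ replaced by
\begin{equation}
 \tilde L=\bigl(L_0[u]+L_0[v],\;L_1[u]-L_1[v]\bigr).
\end{equation}
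In particular, $1/\sigma_0=u_0+5u_1+2v_0+4v_1$. Both nodes have the same $\tau_{\rm tr}$, so the cancellations that follow from Eq.~(\ref{junction}) persist. Equations (\ref{DOS}) and (\ref{main})--(\ref{ABC}) therefore keep their form, and only the coefficients change.

Let $\Pi'$ be the polarization operator with one line in each node, and let $\hat\lambda$ be the operator that exchanges the nodes. In the pp channel the pairs $(++)$ and $(--)$ reproduce the single-node result. The pairs $(+-)$ and $(-+)$ have the operators $\Pi'$ and $\eta\Pi'\eta$. Their vertex is $K[\bar u]+\hat\lambda K[v]$, and the loop is closed by $\hat\lambda\eta$. The transformation $\operatorname{diag}(1,\eta)$ makes the two operators equal. Diagonalizing $\hat\lambda$, we then find that $\Tr\eta(K\Pi)^N$ acquires the extra term
\begin{equation}\label{gl}
 \frac12\sum_{\lambda=\pm}\lambda\Tr(g^\lambda\Pi')^N,\qquad
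 g^\lambda=K[\bar u]+\lambda\eta K[v].
\end{equation}

\emph{Cusp.} With the matrix $e'$ of Eq.~(\ref{ep}),
\begin{equation}
 \Tr(ge')^2=E^4\bigl\{4(g_0x^2+g_1)^2+2g_1^2(1-x^2)^2\bigr\}.
\end{equation}
Integrating as in Eq.~(\ref{A}), we get the addition to $\cA$:
\begin{equation}\label{A2}
 \delta\cA=\frac{1}{420}\sum_\lambda\lambda\,\bigl(3g_0^2+14g_0g_1+47g_1^2\bigr)_{g=g^\lambda}.
\end{equation}

\emph{Infrared logarithm.} Consider a side of the triangle with the retarded line in the node $\chi$ and the advanced line in the other node. It carries the triplet state with the spin projection $\chi$ on $\m$. For coplanar directions these states can be chosen with real overlaps $(1+\chi\chi'\,\m\cdot\m')/2$. With $\bar k=\bar u_0+\bar u_1$ and $k=v_0+v_1$, the addition to $\Theta$ is
\begin{equation}
 -\frac12\sum_\lambda\lambda\prod_{i=1}^3\bigl\{\bar k(1-\cos\theta_i)+\lambda k(1+\cos\theta_i)\bigr\}.
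\end{equation}
The integrals (\ref{Ijkl}) then give
\begin{equation}\label{J2}
 \delta\cJ=-\Bigl(\frac{5\pi^2}{4}-\frac{28}{3}\Bigr)k\bar k^2-\Bigl(\frac{\pi^2}{4}+\frac{28}{9}\Bigr)k^3 .
\end{equation}

\emph{Ultraviolet logarithm.} Equations (\ref{s}), (\ref{gl}), and (\ref{br4}) replace $\kappa$ by
\begin{equation}\label{k2}
 \tilde\kappa=\kappa+2\bar u_0(v_0+3v_1)+\bar u_1(v_0-v_1).
\end{equation}
The ph channel splits into two sectors. Pairs with lines in different nodes have the vertices $L[\bar u]$ and $D[v]$. Pairs with both lines in one node have the vertices $L^\lambda=L[u]+\lambda L[v]$ and $D^\lambda=D[u]+\lambda D[\bar u]$, where $\lambda$ is the parity under the exchange of nodes. Equation (\ref{X}) becomes
\begin{multline}\label{X2}
 \cX=F_{pp}(\eta K[u])+\frac12\sum_\lambda\lambda F'_{pp}(g^\lambda)\\
 +D[v]\cdot\partial F'_{ph}(L[\bar u])+\frac{32}{5}\tilde L_0\tilde\kappa\\
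 +\frac12\sum_{\lambda,\lambda'}D^{\lambda'}\!\cdot\frac{\partial}{\partial L^{\lambda'}}F_d(L^\lambda,L^{-\lambda}).
\end{multline}
The three new cubic forms follow from Eqs.~(\ref{br5}) and (\ref{br6}):
\begin{align}
 45F'_{pp}&=-2g_0^3+90g_0^2g_1+250g_0g_1^2-64g_1^3,\\
 45F'_{ph}&=10g_0^3+112g_0^2g_1+224g_0g_1^2,\\
 45F_d(g,\bar g)&=40(g_1^3-g_0^3)+390g_1^2\bar g_1-g_0^2(12g_1-20\bar g_1)\notag\\
 &\quad-g_0(14g_1^2+40g_1\bar g_1+10\bar g_1^2).
\end{align}

We have two internal checks. First, $F_d(g,g)=F_{ph}(g)$, so the single-node result is recovered at $v=0$ for any $\bar u$. Second, the ph form of $\Phi_2$ reproduces Eq.~(\ref{k2}), with each of its two sectors supplying half of the addition to $\kappa$.

For a spin-independent potential we have $\bar u_0=u_0\equiv u$ and $v_0\equiv v$, and the other couplings vanish. Then $\sigma_0=1/(u+2v)$ and
\begin{align}
 \cA&=\frac{4}{105}\,u(2u+11v),\label{Auv}\\
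 \cJ&=\Bigl(\frac{\pi^2}{4}-\frac{20}{9}\Bigr)u^3-\Bigl(\frac{5\pi^2}{4}-\frac{28}{3}\Bigr)u^2v\notag\\
 &\quad-\Bigl(\frac{\pi^2}{4}+\frac{28}{9}\Bigr)v^3,\\
 \cX&=\frac{2}{45}\bigl(177u^3+601u^2v+120uv^2-111v^3\bigr).
\end{align}

\section{Summary and discussion}\label{sec:sum}

We have calculated the non-analytic terms of the conductivity through the order $n^{2/3}\ln n$ for general isotropic Gaussian white noise in a pair of Weyl nodes. The result is Eq.~(\ref{sn}) with the coefficients (\ref{ABC}). Table \ref{tab} lists them in four cases.

\begin{table}[b]
\caption{Coefficients of Eq.~(\ref{sn}), with $\sigma$ and $n$ counted per node. The last two rows refer to a spin-independent potential and two nodes.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
Disorder&$A$&$B$&$C$&$B+C$\\\hline
Scalar&$-0.891$&$-0.0118$&$0.757$&$0.745$\\
Vector&$0.392$&$0.0492$&$-0.0055$&$0.044$\\
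$v=u$&$-0.643$&$0.0149$&$0.125$&$0.139$\\
$v$ only&$0$&$0.0335$&$-0.0593$&$-0.026$
\end{tabular}
\end{ruledtabular}
\end{table}

The type of disorder affects the result qualitatively. For decoupled nodes, with $r=u_1/u_0$, the slope of the cusp is
\begin{equation}
 \frac{d\sigma}{d|E|}\bigg|_{E\to0}=-\frac{8}{35}\,\frac{1+14r-11r^2}{(1+5r)^2}.
\end{equation}
It reaches its minimum $-12/49$ at $r=1/23$, passes through zero at $r=(7+2\sqrt{15})/11\approx1.34$, and tends to $88/875$ as $r\to\infty$. The Weyl point is thus a local maximum of the conductivity when scalar disorder dominates, and a local minimum when vector disorder does. For a spin-independent potential, Eq.~(\ref{Auv}) shows that internode scattering never reverses the cusp. It removes the cusp when it is the only process. Since the slope is independent of the overall disorder strength, it carries information on the nature of the scatterers.

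The infrared logarithm describes interference on the shortest non-degenerate closed paths. It increases the conductivity for a scalar potential, as antilocalization does. It has the opposite sign for a vector potential, and also for a spin-independent potential with $v=u$.

Our results are terms of a perturbative expansion and require $|E|\ll\Delta\ll1/u$. They do not apply in the exponentially narrow range where rare regions matter \cite{Rare,Wilson}. We have not calculated the term $E^2$ without a logarithm. It depends on the band curvature and on the range of the disorder, and it may be numerically large, so a fit to data should include it as a free parameter. Anisotropic and non-Gaussian disorder are not covered.

\appendix
\section{Polarization operators}

\subsection{Lines in the same node}

For $a=a_0+\bs\cdot\mathbf a$ and $b=b_0+\bs\cdot\mathbf b$, the matrix $T$ of Eq.~(\ref{Pi}) is
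\begin{equation}\label{T}
\begin{aligned}
 T_{00}&=a_0b_0+\mathbf a\cdot\mathbf b,\\
 T_{j0},\,T_{0j}&=a_0b_j+a_jb_0\pm i(\mathbf a\times\mathbf b)_j,\\
 T_{ij}&=(a_0b_0-\mathbf a\cdot\mathbf b)\delta_{ij}+a_ib_j+a_jb_i\\
 &\quad+i\epsilon_{ijk}(a_0b_k-a_kb_0).
\end{aligned}
\end{equation}
We set $E=1$, direct $\q$ along the $z$ axis, and use the circular vectors $(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. Let $z=n_z$ and $\nu_\pm=(n_x\mp in_y)/\sqrt2$. The Hermitian matrix $t(\n)=T\bigl(1+\bs\cdot\n,\,1+\bs\cdot(\n-\q)\bigr)$ has the elements
\begin{equation}
\begin{gathered}
 t_{00}=2-qz,\qquad t_{\pm\pm}=1-z^2+qz\pm q,\\
 t_{\pm0}=(2\pm q)\nu_\pm,\\
 (t_{0z},\,t_{zz},\,t_{\pm z})=(2z-q)\,(1,\,z,\,\nu_\pm).
\end{gathered}
\end{equation}
The element $t_{+-}=2\nu_+\nu_-^*$ drops out of all the averages below.

Both denominators in $\Pi$ vanish on the circle $z=q/2$. The average of $t$ over this circle is the matrix $e$ of Eq.~(\ref{e}). After azimuthal averaging, the difference between the numerator of $\Pi$ and $e$ is a combination of the two denominators with real coefficients. Therefore
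\begin{equation}
 \Pi=\frac{e(q)}{4\pi q}\arctan\frac{q}{\mu_1+\mu_2}+\text{tadpoles},
\end{equation}
where $\mu^{R/A}=\mp iE+0$. The tadpoles are $\mu_1$ and $\mu_2$ times real rational functions of $q$, so they are imaginary. The first term equals $e/8q$ for a retarded-advanced pair. For lines of the same type it is imaginary at $q<2E$, and at large $q$ it is $e/8q$ plus a series in even powers of $1/q$ times $e$.

Cutting the first line of $\Pi$ gives $-t(\n)/2q(q-2z)$. Cutting the second line at the direction $-\n$ gives the same expression with $t\to\eta t\eta$. The sum is $-M[\varphi]/q$ with
\begin{equation}
 M[\varphi]=\Bigl\langle\frac{\varphi(\n)\,t(\n)}{q-2z}\Bigr\rangle ,
\end{equation}
restricted to a subset of elements. For $\varphi=1$ only the elements that commute with $\eta$ survive. The same holds for $\varphi=n_i$ in the pp channel, where the momentum of the second line has been reversed. For $\varphi=n_i$ in the ph channel only the elements that anticommute with $\eta$ survive.

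We expand $1/(q-2z)$ and use $\langle z^{2k}\rangle=1/(2k+1)$. The nonzero elements are, for $\varphi=1$,
\begin{equation}
\begin{aligned}
 M_{00}&=\frac{4}{3q}+\frac{16}{15q^3}+\dots,\\
 M_{\pm\pm}&=\pm1+\frac{4}{3q}\pm\frac{4}{3q^2}+\frac{32}{15q^3}+\dots,
\end{aligned}
\end{equation}
for $\varphi=z$,
\begin{equation}
\begin{aligned}
 M_{00}&=-\frac13+\frac{8}{15q^2}+\dots,\qquad M_{zz}=-\frac13,\\
 M_{\pm\pm}&=\frac13\pm\frac{2}{3q}+\frac{16}{15q^2}+\dots,
\end{aligned}
\end{equation}
and for $\varphi=\nu_+^*$,
\begin{equation}
\begin{gathered}
 M_{+0}=(2+q)h,\qquad M_{0-}=(2-q)h,\\
 M_{+z}=M_{z-}=-\frac13,\qquad h=\frac{1}{3q}+\frac{4}{15q^3}+\dots
\end{gathered}
\end{equation}
The transverse weights enter Eq.~(\ref{F}) as $RgR^\dagger+R^\dagger gR$ with $R=M[\nu_+^*]$.

For $\varphi=1$ we find
\begin{align}
 [\![qe_0M_{00}]\!]&=\tfrac{32}{15},& [\![qe_\pm M_{\pm\pm}]\!]&=\tfrac{16}{5},\label{br0}\\
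 [\![e_0M_{00}^2]\!]&=-\tfrac89,& [\![e_\pm M_{\pm\pm}^2]\!]&=\tfrac{43}{9}.\label{br1}
\end{align}
In the pp channel, the weight $z$ and the transverse weights give
\begin{equation}\label{br2}
 [\![e_0M_{00}^2]\!]=\tfrac25,\quad[\![e_\pm M_{\pm\pm}^2]\!]=\tfrac{38}{45},\quad
 [\![e_\pm/9]\!]=\tfrac19 .
\end{equation}
In the ph channel only the transverse weights contribute:
\begin{equation}\label{br3}
 [\![e_0(2\pm q)^2h^2]\!]=-\tfrac{4}{45},\quad[\![e_\pm(2\pm q)^2h^2]\!]=\tfrac{32}{45}.
\end{equation}
The first of these multiplies $g_0^2g_1$ and the second $g_0g_1^2$. Summing over $\pm$ yields Eqs.~(\ref{Fpp}) and (\ref{Fph}).

\subsection{Two nodes}

For lines in different nodes, $t$ is replaced by $t'=T\bigl(1+\bs\cdot\n,\,1+\bs\cdot(\q-\n)\bigr)$. In Cartesian components,
\begin{equation}
\begin{aligned}
 t'_{00}&=qz,\qquad t'_{0j}=q_j+i(\q\times\n)_j,\\
 t'_{ij}&=(2-qz)\delta_{ij}-2n_in_j+n_iq_j+q_in_j\\
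 &\quad+i\epsilon_{ijk}(q_k-2n_k).
\end{aligned}
\end{equation}
Its average over the circle $z=q/2$ has a $(0,z)$ block of rank one and a transverse block proportional to unity:
\begin{equation}\label{ep}
 e'=\tfrac12\,\xi\xi^T\oplus(1-q^2/4),\qquad\xi=(q,2).
\end{equation}

Cutting the second line now transposes $t'$. We therefore keep the antisymmetric part of $M'$ for $\varphi=n_i$ in the ph channel, and the symmetric part otherwise. To the required accuracy, the symmetric parts are
\begin{equation*}
\begin{array}{c|cccc}
 \varphi&M'_{00}&M'_{0z}&M'_{zz}&M'_{xx}=M'_{yy}\\\hline
 1&\frac{2}{3q}+\frac{8}{5q^3}&1+\frac{4}{3q^2}&\frac2q&2h\\[3pt]
 z&\frac13+\frac{4}{5q^2}&\frac{2}{3q}&\frac13+\frac{4}{3q^2}&-\frac13+\frac{4}{15q^2}
\end{array}
\end{equation*}
For $\varphi=n_x$ the symmetric part is $M'_{xz}=1/3$, and the antisymmetric part is $(M'_{y0},M'_{yz})=-ih\,\xi$. The weight $n_y$ gives equal traces, and the weight $z$ has no antisymmetric part. It follows that
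\begin{equation}\label{br4}
 [\![q\Tr gM'[1]ge']\!]=\tfrac45g_0^2+\tfrac83g_0g_1+\tfrac{76}{15}g_1^2 ,
\end{equation}
and that $45[\![\Tr(gM')^2ge']\!]$ has the coefficients
\begin{equation}\label{br5}
\begin{array}{l|rrrr}
 &g_0^3&g_0^2g_1&g_0g_1^2&g_1^3\\\hline
 \varphi=1&10&120&270&-10\\
 \sum_in_i,\ \text{pp}&12&30&20&54\\
 \sum_in_i,\ \text{ph}&0&8&46&-10
\end{array}
\end{equation}
Subtracting the second or the third row from the first gives $F'_{pp}$ or $F'_{ph}$.

Finally, let both lines of a ph pair be in the node $\chi$. Equation (\ref{T}) shows that $e_0$ and $M_{00}[1]$ do not depend on $\chi$, while
\begin{equation}
\begin{gathered}
 e_\pm=e_e\pm\chi e_o,\qquad M_{\pm\pm}[1]=m_e\pm\chi m_o,\\
 R_{+0}=r_e+\chi r_o,\qquad R_{0-}=-r_e+\chi r_o .
\end{gathered}
\end{equation}
Here $e_e=1+q^2/4$, $e_o=q$, $m_e=4/3q+32/15q^3$, $m_o=1+4/3q^2$, $r_e=qh$, and $r_o=2h$. Each factor $\chi$ reverses the parity $\lambda$ of the next vertex, and only terms with an even number of such factors survive in the trace. The required coefficients are
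\begin{equation}\label{br6}
\begin{gathered}
 [\![e_em_e^2]\!]=\tfrac49,\quad[\![e_em_o^2]\!]=\tfrac53,\quad[\![e_om_em_o]\!]=\tfrac43,\\
 [\![e_0r_e^2]\!]=\tfrac{2}{15},\qquad[\![e_0r_o^2]\!]=-\tfrac29,\\
 [\![e_er_e^2]\!]=\tfrac{7}{45},\quad[\![e_er_o^2]\!]=\tfrac19,\quad[\![e_or_er_o]\!]=\tfrac29 .
\end{gathered}
\end{equation}
Each entry is counted twice for the two circular channels, and the entries with $e_o$ twice more for the two positions of the odd factor. Together with $[\![e_0M_{00}^2]\!]=-8/9$, they turn Eq.~(\ref{F}) into $\sum_\lambda F_d(g^\lambda,g^{-\lambda})$ for a vertex with the parity components $g^\pm$.

\end{document}
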